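\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\GapL}{\mathrm{GapL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Classical simulation of quantum processes\\ below logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watrous showed that a space $s$ quantum process with algebraic amplitudes has
an unbounded error probabilistic simulation in space $O(s+\log n)$. We prove a
theorem that contains his and goes below logarithmic space when the input head
is classical. It has the following consequences for a quantum Turing machine
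with a classical input head, algebraic amplitudes, and any space bound
$s\geq1$.
\begin{itemize}
\item If the machine exceeds its cut-point by $\delta$ within $T$ steps on the
inputs in its language, then an unbounded error probabilistic machine whose
work space is marked in advance simulates it in space
$S=O(s+\log\log(T/\delta))$ and time $n2^{O(S)}$. For bounded error and
polynomial time, the term $\log n$ thus drops to $\log\log n$.
\item With no assumption on time or error, the machine can be simulated
deterministically in space $O(s^2+s\log n)$, rather than $O(s^2+\log^2 n)$.
For very small $s$ this also improves the known bounds for classical
probabilistic machines.
\end{itemize}
We also show that the classical head is essential for the first result.
\begin{itemize}
\item A finite automaton whose head moves in superposition recognizes, with
unbounded error, a language that requires space $\Omega(\log n)$ on all
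probabilistic machines and all quantum machines with a classical input head.
This extends the $o(\log\log n)$ separation of Yakary{\i}lmaz and Say to every
sublogarithmic space bound.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper asks how much classical memory is needed to predict a quantum
process that has too little memory to write down a position in its input.
Watrous \cite{Wat99,Wat03} proved that the long-term behavior of a selective
quantum process of polynomial dimension with algebraic amplitudes can be decided
in PL. It follows that, for constructible $s(n)=\Omega(\log n)$, quantum space
$s$ lies in unbounded error probabilistic space $O(s)$, and so in deterministic
space $O(s^2)$ \cite{BCP83}. For smaller $s$ his theorem gives the bounds
$O(\log n)$ and $O(\log^2 n)$, however small $s$ is. We improve both. The
precise statement is Theorem~\ref{thm:main}, which has Watrous's theorem as a
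special case.

Later work has added much to the picture at logarithmic space and above.
Intermediate measurements can be eliminated \cite{FR21}, and postselection gives
exactly PL \cite{LNY21}. Van Melkebeek and Watson \cite{vMW12} gave a
time-efficient unbounded error simulation of bounded error time $T$
computations, in space $O(s+\log T)$. None of these simulations goes below
logarithmic space. Yet quantum machines are already powerful there. Constant
space suffices for $\{0^n1^n\}$ in polynomial time and for palindromes in
exponential time \cite{AW02}, and Remscrim \cite{Rem21} and Say
\cite{Say26a,Say26b} have developed lower bounds and hierarchies for this range.
Our probabilistic simulation uses sublogarithmic space and time $n^{1+o(1)}$ for
every bounded error machine with space $o(\log n)$ and expected time
$2^{n^{o(1)}}$.

The closest deterministic simulations concern classical machines. For
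$s=O(\log n)$, Jung \cite{Jung84} simulated unbounded error probabilistic space
$s$ in space $O((s+\log\log n)\log n)$, and Macarie \cite{Mac98} added the bound
$2^{O(s)}\log n$. We obtain $O(s\log n)$ for quantum and classical machines
alike. This is smaller than both classical bounds when $s=\omega(1)$ and
$s=o(\log\log n)$, and it matches the bound of Monien and Sudborough
\cite{MS82} for nondeterministic machines.

Yakary{\i}lmaz and Say \cite{YS11} studied machines whose input head may be in
superposition. They proved that, with unbounded error, these are stronger than
probabilistic machines for $s=o(\log\log n)$, and for $s=o(\log n)$ if the
machines are one-way. For two-way machines this left the range from
$\log\log n$ to $\log n$ undecided. We prove the separation throughout that
range. We also confirm their conjecture that their model is stronger than its
variants with classical heads.

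Our probabilistic simulation has two limitations. Its space bound is never worse
than Watrous's, but it is sublogarithmic only when $T/\delta=2^{n^{o(1)}}$, and
we do not know whether the term $\log\log(T/\delta)$ can be removed. Also, no
unbounded nondecreasing function in $o(\log n)$ is fully space constructible
\cite{Gef91}, so in place of Watrous's constructibility hypothesis we assume
that the simulator's work space is marked for it. The deterministic simulation
has neither limitation.

Like Watrous, we express the acceptance probability through determinants. His
matrices have rows for every head position, and storing a row index costs
$\log n$ bits. These matrices are block tridiagonal, a feature exploited in
\cite{Jung84,MS82}. When the blocks on one side of the diagonal are invertible,
the classical transfer matrix method (see \cite{Mol08}) reduces such a system to
a determinant whose size is independent of $n$. The blocks of a computation are
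usually singular. Our main observation is that they can be made invertible by
changing the last bit of a rounded system, and that the precision needed does
not depend on $n$. The entries of the small determinant can then be sampled in
sweeps over the input, without ever storing a head position.

\section{Quantum processes on a tape}
\label{sec:processes}

We use density matrices and selective quantum operations as in \cite{Wat99},
except that we omit the matrices belonging to rejecting outputs. Thus an
\emph{operation} on $\mathbb{C}^D$ is a finite collection of $D\times D$
matrices $A_{e,j}$, with $e\in\{-1,0,1,\acc\}$, such that
\[
\sum_{e,j}A_{e,j}^\dagger A_{e,j}\preceq I .
\]
On a density matrix $\rho$ it gives output $e$ with probability
$\tr\sum_jA_{e,j}\rho A_{e,j}^\dagger$, and the new state is this sum,
normalized. With the remaining probability it rejects.

A \emph{tape process} of length $L$ and dimension $D$ consists of an operation
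$\{A_{i,e,j}\}$ for each cell $i\in\{1,\ldots,L\}$ and an initial density matrix
$\rho$. A classical head starts on cell 1. In each step the operation of the
current cell $i$ is applied. The output $\acc$ ends the process with acceptance,
and an output $e\in\{-1,0,1\}$ moves the head to cell $i+e$. Leaving the tape
counts as rejection. The process need not halt.

Replace each entry $a+b\sqrt{-1}$ by the block
$\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$, and divide the new
initial matrix by 2. This doubles $D$ and changes no probabilities
\cite[Lemma~5.3]{Wat99}. In all proofs we therefore take the matrices to be
real.

Consider tuples $Y=(Y_1,\ldots,Y_L)$ of real $D\times D$ matrices, with the
convention $Y_0=Y_{L+1}=0$. Let $\|Y\|$ be the largest of the spectral norms
$\|Y_i\|$. Define a linear map $\Psi$ on tuples, and a tuple $G$, by
\[
(\Psi Y)_i=\sum_{e=-1}^{1}\sum_jA_{i,e,j}^TY_{i+e}A_{i,e,j},
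\qquad
G_i=\sum_jA_{i,\acc,j}^TA_{i,\acc,j}.
\]
For $0\le z\le1$ let
\[
P(z)=\sum_{t\geq0}z^t\Pr[\text{the process accepts at step }t+1].
\]
Then $P(1)$ is the acceptance probability, and $P(z)$ increases to $P(1)$ as
$z\uparrow1$.

\begin{lemma}
\label{lem:system}
We have $\|G\|\le1$ and $\|\Psi Y\|\le\|Y\|$ for all $Y$. For $0\le z<1$, the
equation $Y=G+z\Psi Y$ has exactly one solution, and this solution satisfies
$P(z)=\tr(\rho Y_1)$.
\end{lemma}

\begin{proof}
Clearly $0\preceq G_i\preceq I$. For unit vectors $\xi$ and $\zeta$, the
Cauchy--Schwarz inequality gives
\[
|\xi^T(\Psi Y)_i\zeta|\le\|Y\|\sum_{e,j}\|A_{i,e,j}\xi\|\,\|A_{i,e,j}\zeta\|
\le\|Y\|.
\]
So the unique solution is $\sum_tz^t\Psi^tG$. By induction on $t$, conditioning
on the first output, a process started on cell $i$ in state $\sigma$ accepts at
step $t+1$ with probability $\tr(\sigma(\Psi^tG)_i)$.
\end{proof}

From now on $w=D^2$, and we identify $D\times D$ matrices with vectors in
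$\mathbb{R}^w$. Then $(\Psi Y)_i=\sum_e\Psi_{i,e}Y_{i+e}$, where the $w\times w$
matrices $\Psi_{i,e}$ depend only on the operation of cell $i$.

\section{GapL functions and space-efficient arithmetic}
\label{sec:background}

An integer-valued function is in GapL if it counts the accepting paths minus the
rejecting paths of a nondeterministic logspace machine that halts on all paths.
Its values have polynomially many bits. We use the following standard facts; see
\cite{AO96} and \cite[Section~3]{Wat99}.

\begin{theorem}
\label{thm:closure}
GapL contains the integer functions computable in logspace. It is closed under
logspace substitution of arguments, under sums and products of polynomially many
terms, and under determinants of polynomial dimension.
\end{theorem}

We also need determinants in the following explicit form.

\begin{theorem}[Mahajan and Vinay \cite{MV97}]
\label{thm:MV}
Let $Z$ be a $d\times d$ matrix of variables. There are matrices
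$U_1,\ldots,U_\ell$ of dimension $d^{O(1)}$, with $\ell=O(d)$, such that
$\det Z=(U_\ell\cdots U_1)[1,1]$. Each entry of each $U_j$ is $0$, $\pm1$, or an
entry of $Z$, and it can be identified in space $O(\log d)$.
\end{theorem}

The next two theorems are used only in the deterministic simulation.

\begin{theorem}[Ben-Or and Cleve \cite{BC92}]
\label{thm:BC}
Consider a formula of depth $d$ over the integers modulo $p$, with binary
addition and multiplication gates. Suppose that, given the path from the root to
a node, the type of the node (and its value, if it is a leaf) can be found in
space $\sigma$. Then the formula can be evaluated in space
$O(d+\sigma+\log p)$.
\end{theorem}

To see the space bound, keep three registers and carry out the instruction
$R_a\leftarrow R_a\pm R_bf$ by recursion on the subformula $f$. A sum takes two
calls. A product $f=f'f''$ takes the four calls
\[
R_a\leftarrow R_a-R_cf'',\quad R_c\leftarrow R_c\pm R_bf',\quad
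R_a\leftarrow R_a+R_cf'',\quad R_c\leftarrow R_c\mp R_bf'.
\]
Each level of the recursion stores $O(1)$ bits.

\begin{theorem}[\cite{CDL01,HAB02}]
\label{thm:CRT}
Given the first $B$ primes and the residues modulo each of them of a nonnegative
integer smaller than their product, the binary expansion of that integer can be
computed in space $O(\log B)$.
\end{theorem}

Call a real number $\omega$ \emph{logspace approximable} if, given $h$, an
integer within distance 1 of $2^h\omega$ can be output in space $O(\log h)$. For
a complex number we require this of the real and imaginary parts. These numbers
are closed under multiplication. They include all algebraic numbers, because the
roots of a polynomial of fixed degree can be approximated in uniform
$\mathrm{TC}^0$ \cite{Jer12}.

\section{Main result and applications}
\label{sec:main}

An input $x$ of length $n$ is written between endmarkers on $L=n+2$ cells. Given
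a radius $N\ge2$, the \emph{view} $v_i$ from cell $i$ is the string in cells
$i-N,\ldots,i+N$, with blanks for cells outside the tape. We specify operations
as Watrous does, but from a view instead of the whole input.

\begin{definition}
A \emph{local system} consists of complex constants $\alpha_1,\ldots,\alpha_k$,
polynomially bounded functions $D(N)$ and $q(N)$ computable in space
$O(\log N)$, and GapL functions $a_l,b_l,c_l,d_l$ ($1\le l\le k$), with $b_l$
and $d_l$ nowhere zero. Its \emph{process on $(x,N)$} is the tape process of
length $L$ and dimension $D(N)$ given by
\[
A_{i,e,j}[r,t]=\sum_{l=1}^k\frac{a_l(v_i,e,j,r,t)}{b_l(v_i,e,j,r,t)}\,\alpha_l,
\qquad
\rho[r,t]=\sum_{l=1}^k\frac{c_l(v_1,r,t)}{d_l(v_1,r,t)}\,\alpha_l,
\]
for $1\le j\le q(N)$. We consider only pairs $(x,N)$ for which these formulas
define operations and a density matrix.
\end{definition}

Fix a cut-point $\beta\in[0,1]$, and let $m\ge1$ be an integer. Call $(x,N,m)$
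\emph{positive} if the process on $(x,N)$ accepts within $2^m$ steps with
probability at least $\beta+2^{-m}$. Call it \emph{negative} if the probability
that the process ever accepts is at most $\beta$.

\begin{theorem}
\label{thm:main}
Fix a local system and a cut-point $\beta$ such that
$\alpha_1,\ldots,\alpha_k,\beta$ are logspace approximable. The machines below
receive $x$ on the input tape, and $N$ and $m$ in binary on the work tape.
\begin{enumerate}
\item[(i)] There is a probabilistic Turing machine with fair coins that accepts
positive triples with probability greater than $1/2$ and negative triples with
probability less than $1/2$. On every path it uses space $O(\log N+\log m)$ and
time $L(Nm)^{O(1)}$.
\item[(ii)] There is a deterministic Turing machine that accepts positive
triples and rejects negative triples in space
$O(\log N\cdot\log(NL)+\log m)$.
\item[(iii)] If $\alpha_1,\ldots,\alpha_k,\beta$ are algebraic, there is a
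constant $c$ such that every triple with $m\ge(NL)^c$ is positive or negative.
\end{enumerate}
\end{theorem}

To recover \cite[Theorem~4.1]{Wat99}, take $N=L$, so that the view from cell 1
contains all of $x$. Put Watrous's operation on cell 1, reading his output 0 as
$e=0$ and his output 1 as $\acc$, and omitting his other outputs. Put zero
matrices on the other cells. By (iii) a polynomial $m$ suffices, and then (i) is
a PL algorithm.

Now consider a quantum Turing machine with a classical input head, such as the
machines of \cite{Wat03,Rem21,Say26b}. Space is measured in the worst case.
Given $S$, let $N=2^S$, and let the basis of $\mathbb{C}^D$ consist of the
configurations that fit in $S$ work cells, with the position of the input head
left out. Then $D=N^{O(1)}$. One step of the machine is an operation whose
output is the move of the input head, or $\acc$. We treat an attempt to use more
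than $S$ cells as rejection. The entries of the operation come from a fixed
finite set, and they can be identified in space $O(S)$ from $S$ and the scanned
symbol. So the machine defines a local system. Probabilistic machines are
included: a transition from configuration $r$ to configuration $t$ with
probability $\pi$ gets the matrix $\sqrt\pi\,\ket t\bra r$.

\begin{corollary}
\label{cor:prob}
Let $\mathcal M$ be a quantum Turing machine with a classical input head and
algebraic amplitudes that runs in space $s(n)$, and let $\beta$ be algebraic.
Suppose that $\mathcal M$ accepts each $x\in A$ within $T(n)$ steps with
probability at least $\beta+\delta(n)$, and accepts each $x\notin A$ with
probability at most $\beta$. Let
\[
S(n)=\lceil s(n)+\log\log(4T(n)/\delta(n))\rceil .
\]
Then a probabilistic machine with fair coins, started with $S(n)$ marked work
cells, recognizes $A$ with cut-point $1/2$ in space $O(S(n))$ and time
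$(n+1)2^{O(S(n))}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(i) with $N=m=2^{S(n)}$.
\end{proof}

If $\mathcal M$ has error at most $1/3$ and expected time $t(n)$, then Markov's
inequality lets us take $\beta=1/2$, $T=12t$ and $\delta=1/12$. For example, a
bounded error machine with polynomial expected time and space $O(\log\log n)$ is
simulated in space $O(\log\log n)$ and time $n(\log n)^{O(1)}$. The marking is
unnecessary whenever suitable values of $N$ and $m$ can be computed from $x$
within the space bound.

\begin{corollary}
\label{cor:det}
Let $\mathcal M$ be a quantum Turing machine with a classical input head and
algebraic amplitudes that runs in space $s(n)\ge1$, where $s$ need not be
constructible. For every algebraic $\beta$, the set of inputs that $\mathcal M$
accepts with probability greater than $\beta$ is in
$\mathrm{DSPACE}(s^2+s\log n)$.
\end{corollary}

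\begin{proof}
By (ii) and (iii) with $N=2^S$, we can compare the acceptance probability of a
local system with an algebraic cut-point in space $O(S^2+S\log n)$. First apply
this, with cut-point 0, to the local system that accepts exactly when
$\mathcal M$ tries to use more than $S$ cells. Do so for $S=1,2,\ldots$ until
that probability is zero, which happens for some $S\le s(n)$. Then apply it to
$\mathcal M$ with this value of $S$.
\end{proof}

In particular, every language recognized with an algebraic cut-point by a
two-way automaton with quantum and classical states \cite{AW02} and algebraic
amplitudes is in deterministic logspace.

Our last result concerns input heads in superposition. Let
\[
\mathrm{BAL}=\{u1u' : u,u'\in\{0,1,a\}^*,\text{ and exactly half of the symbols
of $u'$ are $a$'s}\}.
\]

\begin{theorem}
\label{thm:sep}
There is a quantum finite automaton with algebraic amplitudes, whose head moves
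in superposition and never moves left, that halts in $O(n)$ steps and accepts
with probability greater than $1/2$ exactly on $\mathrm{BAL}$. No probabilistic
Turing machine, and no quantum Turing machine with a classical input head,
recognizes $\mathrm{BAL}$ in space $o(\log n)$. This holds for arbitrary real
probabilities or complex amplitudes, any strict or nonstrict cut-point, and
unrestricted time, with or without marked work space.
\end{theorem}

Hence, in the model of \cite{YS11}, we have
$\mathrm{PrSPACE}(s)\subsetneq\mathrm{PrQSPACE}(s)$ for every $s(n)=o(\log n)$.
The hypothesis $s(n)=\Omega(\log n)$ in Watrous's equality of these classes is
therefore the right threshold for that model. Theorem~\ref{thm:sep} is proved in
Section~\ref{sec:heads}.

\section{Proof of the main theorem}
\label{sec:proof}

The plan is as follows. Section~\ref{sec:round} replaces the equation of
Lemma~\ref{lem:system} by a nearby integer system whose superdiagonal blocks are
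invertible. Section~\ref{sec:transfer} turns that system into one integer $F$
whose sign gives the answer. Section~\ref{sec:gap} shows that algebraic
constants always leave a margin. In Section~\ref{sec:complete} we determine the
sign of $F$, first probabilistically and then deterministically. All implied
constants depend only on the local system and on $\beta$.

\subsection{Rounding to an integer system}
\label{sec:round}

Let $\omega_1,\omega_2,\ldots$ be the finite list consisting of $1$, $\beta$,
the numbers $\alpha_l$, and the products $\alpha_l\alpha_{l'}$. Let $g(v)\ge1$
be the product of the squares of all the denominators $b_l(v,\cdot)$ and
$d_l(v,\cdot)$ that belong to the view $v$. Each entry of $\Psi_{i,e}$ or $G_i$
is a sum of $N^{O(1)}$ terms, and each term is some $\omega_l$ times a product
of two of the fractions that define the operation. Theorem~\ref{thm:closure}
therefore lets us write the entry as
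\begin{equation}
\label{eq:form}
\xi=\frac1{g(v_i)}\sum_lf_l(v_i,\iota)\,\omega_l ,
\end{equation}
where $\iota$ is an index naming the entry and $g,f_l\in\GapL$. The entries of
$\rho$ and the number $\beta$ have the same form, with $i=1$. The values of $g$
and $f_l$ are at most $2^{N^{O(1)}}$ in absolute value.

\begin{lemma}
\label{lem:round}
There are positive integers $\Lambda_i$, integer $w\times w$ matrices
$K_{i,e}$, vectors $H_i,R\in\mathbb{Z}^w$, and an integer $\theta$ with the
following properties.
\begin{enumerate}
\item[(a)] Their entries are GapL functions of $v_i$, $1^m$ and the indices of
the entry, where $i=1$ for $R$ and $\theta$.
\item[(b)] Each matrix $K_{i,1}$ is invertible.
\item[(c)] The system
\begin{equation}
\label{eq:integer}
\Lambda_iy_i=H_i+\sum_{e=-1}^1K_{i,e}\,y_{i+e}\quad(1\le i\le L),
\qquad y_0=y_{L+1}=0,
\end{equation}
has exactly one real solution. The number $R^Ty_1-\theta$ is positive if
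$(x,N,m)$ is positive, and negative if $(x,N,m)$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\Gamma=2^{2m+2},\qquad\gamma=1/\Gamma,\qquad z=1-\gamma,\qquad
\varepsilon=2^{-5m-10},\qquad h=5m+N^{c_0},
\]
where the integer constant $c_0$ is chosen below. Let $\widetilde\omega_l$ be
the integer within distance 1 of $2^h\omega_l$ produced by the approximation
algorithm. For $\xi$ as in (\ref{eq:form}), let
$\widehat\xi=\sum_lf_l(v_i,\iota)\widetilde\omega_l$, and extend this notation
to matrices entrywise. Define
\begin{gather*}
\Lambda_i=2\Gamma\,2^hg(v_i),\qquad
K_{i,e}=2(\Gamma-1)\widehat\Psi_{i,e}+[e=1]\,I,\qquad
H_i=2\Gamma\,\widehat G_i,\\
R=\widehat\rho,\qquad\theta=\widehat\beta+2^{h-m-1}g(v_1),
\end{gather*}
where $[e=1]$ is 1 if $e=1$ and 0 otherwise. Property (a) follows from
Theorem~\ref{thm:closure}. Since $K_{i,1}\equiv I\pmod2$, its determinant is
odd, which proves (b).

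For (c), let $\Psi'$ be the map with blocks $K_{i,e}/\Lambda_i$, and put
\[
G'_i=H_i/\Lambda_i,\qquad\rho'=R/(2^hg(v_1)),\qquad\beta'=\theta/(2^hg(v_1)).
\]
Entry by entry, $\Psi'$, $G'$, $\rho'$ and $\beta'$ differ from $z\Psi$, $G$,
$\rho$ and $\beta+2^{-m-1}$ by at most
\[
\eta=2^{-h}\Bigl(1+\max_{i,\iota}\sum_l|f_l(v_i,\iota)|\Bigr).
\]
Choose $c_0$ so that $3D^3\eta\le\varepsilon$ for all $N\geq2$.

The spectral norm of a $D\times D$ matrix lies between the largest absolute
value of an entry and $D$ times that value. Each row of $\Psi'-z\Psi$ has at
most $3D^2$ nonzero entries. Consequently
\[
\|\Psi'-z\Psi\|\le\varepsilon,\qquad\|G'-G\|\le\varepsilon,\qquad
\|\Psi'\|\le1-\gamma/2,
\]
where maps carry the norm induced by the norm on tuples. None of these bounds
involves $L$.

The system (\ref{eq:integer}) says that $Y'=G'+\Psi'Y'$. So it has exactly one
solution $Y'$, and $\|Y'\|\le4/\gamma$. Let $Y$ be the solution in
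Lemma~\ref{lem:system}. From
\[
(I-z\Psi)(Y'-Y)=(G'-G)+(\Psi'-z\Psi)Y'
\]
we get $\|Y'-Y\|\le(\varepsilon+4\varepsilon/\gamma)/\gamma
\le5\varepsilon/\gamma^2$. Write $\langle\cdot,\cdot\rangle$ for the entrywise
inner product. Since $\rho$ has trace norm 1,
\begin{align*}
\bigl|(\langle\rho',Y'_1\rangle-\beta')-(P(z)-\beta-2^{-m-1})\bigr|
&\le D^2\eta\,\|Y'\|+\|Y'-Y\|+\eta\\
&\le10\varepsilon/\gamma^2<2^{-m-2}.
\end{align*}

If the triple is negative, then $P(z)-\beta-2^{-m-1}\le-2^{-m-1}$. If it is
positive, we use $z^t\ge1-2^{-m-2}$ for $t\le2^m$ to obtain
$P(z)\ge\beta+2^{-m}-2^{-m-2}$, that is, $P(z)-\beta-2^{-m-1}\ge2^{-m-2}$. In
both cases $\langle\rho',Y'_1\rangle-\beta'$ has the required sign, and
$R^Ty_1-\theta$ is a positive multiple of it.
\end{proof}

\subsection{Transfer matrices}
\label{sec:transfer}

Let $\Delta_i\ne0$ be the determinant of $K_{i,1}$ and let $J_i$ be its
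adjugate. Define integer matrices of dimension $2w+1$ by
\[
M_i=\begin{pmatrix}
J_i(\Lambda_iI-K_{i,0})&-J_iK_{i,-1}&-J_iH_i\\
\Delta_iI&0&0\\
0&0&\Delta_i
\end{pmatrix},
\qquad M=M_L\cdots M_1 .
\]
By Theorem~\ref{thm:closure}, the entries of $M_i$ are GapL functions of $v_i$,
$1^m$ and their indices. Let $X$ be the upper left $w\times w$ block of $M$, and
let $u$ consist of the first $w$ entries of the last column of $M$. Put
\begin{equation}
\label{eq:F}
Z=\begin{pmatrix}X&u\\R^T&-\theta\end{pmatrix},\qquad F=\det X\cdot\det Z .
\end{equation}

\begin{lemma}
\label{lem:transfer}
If $(x,N,m)$ is positive then $F>0$, and if it is negative then $F<0$.
\end{lemma}

\begin{proof}
The $i$th equation of (\ref{eq:integer}) is equivalent to
\[
M_i\begin{pmatrix}y_i\\y_{i-1}\\1\end{pmatrix}
=\Delta_i\begin{pmatrix}y_{i+1}\\y_i\\1\end{pmatrix}.
\]
Set $y_0=0$. For each choice of $y_1$, these equations determine
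$y_2,\ldots,y_{L+1}$, and they give
$\Delta_1\cdots\Delta_L\,y_{L+1}=Xy_1+u$. The solutions of (\ref{eq:integer})
therefore correspond bijectively to the solutions of $Xy_1+u=0$. There is
exactly one, so $X$ is invertible and $y_1=-X^{-1}u$. Taking a Schur complement,
\[
\det Z=\det X\cdot(-\theta-R^TX^{-1}u)=\det X\cdot(R^Ty_1-\theta).
\]
Thus $F=(\det X)^2(R^Ty_1-\theta)$, and Lemma~\ref{lem:round}(c) applies.
\end{proof}

\subsection{The margin for algebraic constants}
\label{sec:gap}

The following lemma is a variant of \cite[Lemma~5.9]{Wat99}, restated in terms
of running time.

\begin{lemma}
\label{lem:gap}
Suppose that $\alpha_1,\ldots,\alpha_k,\beta$ are algebraic. There is a constant
$c$ such that, if $P(1)>\beta$ and $m\ge(NL)^c$, then $(x,N,m)$ is positive.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the number field generated by the $\omega_l$. Choose a
positive integer $\mu$ such that every $\mu\omega_l$ is an algebraic integer.
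Treat $\gamma$ as a variable, and multiply the $i$th block row of
$(I-(1-\gamma)\Psi)Y=G$ by $\mu g(v_i)$. By (\ref{eq:form}) and Cramer's rule,
\[
P(1-\gamma)-\beta=U(\gamma)/V(\gamma)\qquad(0<\gamma\le1),
\]
where $V$ is $\mu g(v_1)$ times the determinant of the scaled system, and the
coefficients of the polynomials $U$ and $V$ are algebraic integers of
$\mathbb K$.

The determinants involved have dimension $Lw$. Expanding them shows that every
conjugate of every coefficient is at most $2^{(NL)^{O(1)}}$ in absolute value.
The product of the $[\mathbb K:\mathbb Q]$ conjugates of a nonzero algebraic
integer is a nonzero integer. So there is an integer $B=(NL)^{O(1)}$ such that
all nonzero coefficients have absolute value between $2^{-B}$ and $2^B$.

As $\gamma\downarrow0$, the ratio $U/V$ tends to the positive number
$P(1)-\beta$. Hence the lowest nonzero terms $U_j\gamma^j$ and $V_j\gamma^j$
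have the same degree, and $U_j/V_j\ge2^{-2B}$. Now set $\gamma=2^{-2B-2}$. In
each polynomial the higher terms add up to at most
$2^{B+1}\gamma^{j+1}=2^{-B-1}\gamma^j$ in absolute value, which is at most half
the lowest term. Therefore
\[
P(1-\gamma)-\beta\ge\tfrac13\,2^{-2B}\ge\gamma .
\]

Let $m\ge4B+5$ and $T=2^m$, so that $T\ge2/\gamma^2$. Then
$(1-\gamma)^T\le1/(\gamma T)\le\gamma/2$, and
\[
\Pr[\text{acceptance within $T$ steps}]\ge P(1-\gamma)-(1-\gamma)^T
\ge\beta+\gamma/2\ge\beta+2^{-m}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
\label{sec:complete}

Part (iii) of Theorem~\ref{thm:main} is Lemma~\ref{lem:gap}. By
Lemma~\ref{lem:transfer}, parts (i) and (ii) reduce to finding the sign of $F$.

\begin{proof}[Proof of part (i)]
A \emph{sampler of cost $\kappa$} for an integer $f$ is a routine that flips
exactly $\kappa$ coins and returns a value in $\{-1,0,1\}$ with expectation
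$f/2^\kappa$. Running two samplers in succession and multiplying the results
gives a sampler for the product, and the costs add. A cost can be raised by
flipping extra coins and returning 0 unless they all show heads.

Suppose that $U_1,\ldots,U_\ell$ have dimension $2^b$, after padding with zeros,
and that all their entries have samplers of one common cost $\kappa$. Then every
entry $(U_\ell\cdots U_1)[r,t]$ has a sampler of cost $\ell(\kappa+b)$. Start
with $t_0=t$. For $j=1,\ldots,\ell$, choose $t_j$ with $b$ coins and sample
$U_j[t_j,t_{j-1}]$. Return the product of the samples if $t_\ell=r$, and 0
otherwise. Besides $j$ and $r$, this \emph{product routine} stores only two
indices and the running product. We apply it twice.

First, every entry of $M_i$ has a sampler that starts and ends with the head on
cell $i$. It simulates the GapL machine for that entry, using coins for the
binary nondeterministic choices, and returns $1$ on accepting paths and $-1$ on
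rejecting paths. It reads $v_i$ by keeping the offset of the head from cell $i$
in a counter. It also counts its coins, and raises their number to a value
$\kappa_0=(Nm)^{O(1)}$ that is the same for all cells and all entries. This
takes space $O(\log(Nm))$ and time $(Nm)^{O(1)}$.

The product routine now samples any entry of $M=M_L\cdots M_1$ at cost
$\kappa_1=L(\kappa_0+b)$, where $b=\lceil\log(2w+1)\rceil$. Here the loop
variable is the position of the input head, and the loop ends at the right
endmarker. So neither the loop variable nor $L$ is stored. Afterwards the head
returns to cell 1. If $f$ is $0$, $\pm1$, $-\theta$ or an entry of $R$, we get a
sampler for $f$ of the same cost $\kappa_1$ by running this sweep with $fI$ on
cell 1 and $I$ on all other cells. (Take $\kappa_0$ large enough for these
entries too.)

Second, apply the product routine to the matrices of Theorem~\ref{thm:MV} for
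$X$ and for $Z$. All their entries have samplers of cost $\kappa_1$. There are
$O(w)$ matrices, each of dimension $w^{O(1)}$, so this outer loop needs
$O(\log N)$ bits. Multiplying the two results gives a sampler for $F$ of some
cost $\kappa$. The machine never needs to compute $\kappa$.

The machine accepts if the sample is $1$, rejects if it is $-1$, and decides by
a fair coin if it is $0$. It accepts with probability $1/2+F/2^{\kappa+1}$. It
uses space $O(\log(Nm))$ and makes $O(w)$ sweeps, each taking time
$L(Nm)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of part (ii)]
We write $F$ as a formula whose leaves are $0$, $\pm1$, the integers
$\widetilde\omega_l$, and powers of 2 with exponent $O(h)$. By repeated halving,
an entry of a product of $\ell$ matrices of dimension $d$ has a formula of depth
$O(\log\ell\cdot\log d)$ in the entries of the factors. We use this in four
layers.
\begin{enumerate}
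\item The values $g(v_i)$ and $f_l(v_i,\iota)$ do not depend on $m$. Each is a
signed count of paths in an acyclic configuration graph of size $N^{O(1)}$, and
hence an entry of a product of $N^{O(1)}$ matrices of dimension $N^{O(1)}$ with
entries $0,\pm1$. This gives depth $O(\log^2N)$. The numbers in
Lemma~\ref{lem:round} need only constant further depth.
\item By Theorem~\ref{thm:MV}, the entries of $M_i$ need further depth
$O(\log^2N)$.
\item The entries of $M$ need further depth $O(\log L\cdot\log N)$.
\item By Theorem~\ref{thm:MV} again, $F$ needs further depth $O(\log^2N)$.
\end{enumerate}
The total depth is $O(\log N\cdot\log(NL))$. Given a path from the root, we
identify the node at its end by following the path. At each stage we keep the
cell number, the current interval of factors, and a constant number of matrix
indices, which takes $O(\log(NL))$ bits. The residue of a leaf modulo a prime
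$p$ can be found from its binary digits in space $O(\log h+\log p)$.

The entries of $M_i$ have $(Nm)^{O(1)}$ bits, so $|F|<2^B$ for an easily
computed $B=(NLm)^{O(1)}$. Each of the first $B+1$ primes has $O(\log B)$ bits.
By Theorem~\ref{thm:BC}, we can compute $F+2^B$ modulo any of them in space
$O(\log N\cdot\log(NL)+\log m)$. Run the algorithm of Theorem~\ref{thm:CRT},
recomputing each residue when it is needed, and compare the result with $2^B$.
This gives the sign of $F$ within the same space bound.
\end{proof}

\section{Input heads in superposition}
\label{sec:heads}

The lower bound in Theorem~\ref{thm:sep} relies on the following lemma. We
summarize each side of a cut in the tape by a small matrix, as in the bounded
error arguments of Dwork and Stockmeyer \cite{DS90} and Remscrim \cite{Rem21}.
Since no error bound is available, we then count sign patterns, as Goldberg and
Jerrum \cite{GJ95} did to bound VC dimension. Chen and Wu \cite{CW26} use
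shattering for lower bounds on one-way automata. We need Warren's theorem
\cite{War68}: if $k\ge V$, then $k$ real polynomials of degree at most $d$ in
$V$ variables realize at most $(4\mathrm{e}dk/V)^V$ sign patterns in
$\{-,+\}^k$.

\begin{lemma}
\label{lem:lower}
Let $n=4k-1$. Suppose that each input of length $n$ is assigned a tape process
of dimension $D\ge2$, where the initial state is fixed and the operation of a
cell depends only on its position and its symbol. If every member of
$\mathrm{BAL}$ of length $n$ has a higher acceptance probability than every
nonmember of length $n$, then $n=O(D^4\log D)$.
\end{lemma}

\begin{proof}
For $y\in\{0,1\}^k$ and $1\le j\le k$, consider the input
\[
x(y,j)=y_k0\,y_{k-1}0\cdots y_10\;\,a^{k+j-1}\,0^{k-j}.
\]
It has length $n$. The symbol $y_{j'}$ is followed by $k+j-1$ letters $a$ and by
$2j'-1+k-j$ other symbols, and these numbers agree exactly when $j'=j$. So
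$x(y,j)\in\mathrm{BAL}$ if and only if $y_j=1$. There are finitely many such
inputs. Hence we can fix $z<1$ and a threshold $\lambda$ such that
$P(z)>\lambda$ on $x(y,j)$ when $y_j=1$, and $P(z)<\lambda$ when $y_j=0$.

Cut the tape after cell $c=2k+1$. The left part depends only on $y$, and the
right part only on $j$. Consider the equations $Y_i=G_i+z(\Psi Y)_i$ for
$i\le c$, with $Y_{c+1}$ regarded as given. Since $z<1$, they have a unique
solution, which is affine in $Y_{c+1}$. So we may write
\[
Y_c=CY_{c+1}+\xi,\qquad\tr(\rho Y_1)-\lambda=\varphi^TY_{c+1}+\tau,
\]
where $(C,\xi,\varphi,\tau)$ is a list of $V=(w+1)^2$ real numbers that depends
only on $y$. In the homogeneous equations, the largest $\|Y_i\|$ with $i\le c$
is at most $z$ times the largest $\|Y_i\|$ with $i\le c+1$. It is therefore at
most $z\|Y_{c+1}\|$, and so $\|C\|\le z$ in the induced norm. In the same way,
the equations for $i>c$ give $Y_{c+1}=C_jY_c+\xi_j$, where $C_j$ and $\xi_j$
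depend only on $j$, and $\|C_j\|\le z$.

It follows that $(I-C_jC)Y_{c+1}=C_j\xi+\xi_j$. The real matrix $C_jC$ has
spectral radius less than 1, so $\det(I-C_jC)>0$. Thus $P(z)-\lambda$ has the
sign of
\[
Q_j(C,\xi,\varphi,\tau)=\varphi^T\operatorname{adj}(I-C_jC)\,(C_j\xi+\xi_j)
+\tau\det(I-C_jC).
\]
The polynomials $Q_1,\ldots,Q_k$ have degree at most $w+1$ in $V$ variables, and
as $y$ varies they realize all $2^k$ sign patterns. By Warren's theorem, either
$k<V$ or $2^{k/V}\le4\mathrm{e}(w+1)k/V$. In both cases $k=O(w^2\log w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
On inputs of length $n$, a machine with a classical input head and space $s(n)$
defines tape processes as in Lemma~\ref{lem:lower}, with $D=2^{O(s(n)+1)}$. If
it recognizes $\mathrm{BAL}$ with a strict or nonstrict cut-point, the lemma
gives $s(n)=\Omega(\log n)$ for $n\equiv3\pmod4$.

For the upper bound we use the timing test of Kondacs and Watrous \cite{KW97},
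started at a randomly chosen 1. We work with the unidirectional automata of
\cite{YS11}. Each tape symbol specifies an isometry from the span of the states
to its tensor product with a finite register. In one step the isometry of the
scanned symbol is applied, the head moves in the direction attached to the new
state, and the register is measured and discarded. Because the direction depends
only on the new state, the step is an isometry on superpositions of
configurations, so every such automaton is well formed.

The states are $S,A,B$, which move the head right, and $A',B'$, which leave it
in place. The initial state is $S$. The register symbols are
$\circ,\sharp,\flat,\acc,\rej$, and the last two halt the computation. Away from
the right endmarker, the state $S$ has the transitions
\begin{align*}
\ket S&\mapsto\tfrac1{\sqrt2}\ket S\ket\sharp
 +\tfrac12(\ket A+\ket B)\ket\flat&&\text{on the symbol }1,\\
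\ket S&\mapsto\ket S\ket\sharp&&\text{on all other symbols.}
\end{align*}
There the other four states write $\circ$ and are permuted as follows. The
symbol $a$ exchanges $A$ with $A'$, the symbols 0 and 1 exchange $B$ with $B'$,
and states not mentioned are fixed. On the right endmarker, with
$\ket\pm=(\ket\acc\pm\ket\rej)/\sqrt2$, the transitions are
\[
\ket A\mapsto\ket{A'}\ket+,\qquad
\ket B\mapsto\ket{A'}\ket-,\qquad
\ket S\mapsto\ket{B'}\ket+,
\]
while $A'$ and $B'$ are fixed and write $\circ$. For each symbol, the images of
the five states are orthonormal.

In state $S$ the automaton moves right, and at each 1 it starts a test with
probability $1/2$. If it never starts one, it accepts with probability $1/2$. A
test begins in the state $(\ket A+\ket B)/\sqrt2$ on the next cell. Both
branches write only $\circ$ until they reach the right endmarker, so they remain
coherent. Suppose that the rest of the input has $r$ letters $a$ and $t$ other
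symbols. Branch $A$ reaches the endmarker after $2r+t$ steps, and branch $B$
after $r+2t$ steps. If $r=t$, they arrive together and the automaton accepts
with certainty. Otherwise they arrive separately and it accepts with probability
$1/2$. Every 1 is chosen with positive probability. So the acceptance
probability exceeds $1/2$ on $\mathrm{BAL}$ and equals $1/2$ elsewhere, and the
running time is $O(n)$.
\end{proof}

A small change to this automaton shows that Corollary~\ref{cor:prob} fails for
heads in superposition. Give it $S=\lceil\log\log(n+4)\rceil$ marked cells to
use as a classical counter. At each 1, let it flip $2^S$ coins and start the
test only if all show heads. This event has probability $\pi$ between
$(n+4)^{-2}$ and $(n+4)^{-1}$, so each 1 is chosen with probability at least
$\pi(1-\pi)^n=\Omega(n^{-2})$. The machine recognizes $\mathrm{BAL}$ in space
$O(\log\log n)$, with $T$ and $1/\delta$ polynomial in $n$. Every probabilistic
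simulation of it still needs space $\Omega(\log n)$.

\end{document}
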